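\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Decay and Stability with Horizontal Viscosity]{On Decay and Stability for the Planar Navier-Stokes Equations with Horizontal Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anisotropic Navier-Stokes, horizontal dissipation, Fourier splitting, decay, instability}
\subjclass[2020]{35B40; 35Q30; 35B35}

\begin{abstract}
We study the Navier-Stokes equations in $\R^2$ when the viscosity acts in one direction only. For data of any size in $H^2$ with localized vorticity, we prove that the $L^2$ norm of the solution decays at least like $t^{-1/4}$. This is the rate of the linear equation, and the exponent cannot be improved. If the vorticity is just integrable, the solution tends to zero in $H^1$ and its higher Sobolev norms grow at most polynomially. For smooth data any given one of these norms decays once the $L^1$ norm of the vorticity is small. Without a bound on that norm, the rest state is unstable in $H^n$ for every $n\geq2$, and a generic solution is unbounded in $H^n$.

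\textbf{D\'ecroissance et stabilit\'e pour les \'equations de Navier-Stokes planes \`a viscosit\'e horizontale.}\\
R\'esum\'e : Pour des donn\'ees de taille quelconque \`a tourbillon localis\'e, la norme $L^2$ de la solution d\'ecro\^it au moins comme $t^{-1/4}$, et cet exposant est optimal. Si le tourbillon est int\'egrable, les normes de Sobolev croissent au plus polynomialement. Sans borne sur la norme $L^1$ du tourbillon, l'\'etat de repos est instable dans $H^n$ pour tout $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}
In the plane, the Navier-Stokes equations with horizontal viscosity (HNSE) read
\begin{align}\label{HNSE}
\pa_t u+u\cdot\nabla u+\nabla p&=\nu\,\pa_1^2u\\
\nabla\cdot u&=0\notag\\
u(\cdot,0)&=u_0\notag
\end{align}
We write $\omega=\pa_1u_2-\pa_2u_1$ for the vorticity. Replacing $u$ by $\nu^{-1}u(x,t/\nu)$, we take $\nu=1$ unless stated otherwise. Anisotropic viscosities come from geophysical models, where the vertical eddy viscosity is much smaller than the horizontal one, see \cite{CDGG}. The planar system is globally well posed \cite{LZZ}.

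The HNSE lie between two systems with opposite large time behavior. With the full Laplacian, the energy of a solution of any size decays at the rate of the heat equation \cite{S}, \cite{W}. With no viscosity the energy is conserved, and the gradient of the vorticity can grow, in a disk even double exponentially \cite{KS}. Dong, Wu, Xu and Zhu \cite{DWXZ} asked whether solutions of the HNSE grow or decay, and whether the rest state is stable in $H^2$. They treated the cylinder $\mathbb{T}\times\R$, where a horizontal Poincar\'e inequality holds, and left the whole plane as an open problem. The closest later work known to us, \cite{WWZ}, concerns small data in $\R^2$ with $\pa_1^2$ replaced by $-|\pa_1|^{2s}$, $s<1$, which damps long waves more strongly. In $\R^3$, with two viscous directions, decay is known for small data \cite{JWY}, \cite{XZ}. We know of no earlier decay theorem for (\ref{HNSE}) in $\R^2$ which allows large data.

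Here we answer the question for the whole plane.
\begin{enumerate}
\item[(i)] If $u_0\in H^2$ and $(1+|x|)\omega_0\in L^1\cap L^2$, then, with no restriction on size,
\begin{equation}\notag
\|u(t)\|_2\leq C(u_0)(1+t)^{-1/4}
\end{equation}
The exponent is optimal (Theorems \ref{main} and \ref{lower}).
\item[(ii)] If $u_0\in H^2$ and $\omega_0\in L^1$, then $u(t)\to0$ in $H^1$, and each Sobolev norm which is finite initially grows at most polynomially. For smooth data a given Sobolev norm decays if the Reynolds number $\|\omega_0\|_1$ is small (Theorem \ref{norate}, Corollaries \ref{poly} and \ref{stable}).
\item[(iii)] The rest state is not Lyapunov stable in $H^n$ for any $n\geq2$, and generic data in $H^n$ give solutions which are unbounded in $H^n$ (Theorem \ref{unstable} and Corollary \ref{generic}).
\end{enumerate}

Our tool is Schonbek's Fourier Splitting Method \cite{S}, in the form used by Bjorland and Schonbek \cite{BS} for the viscous Camassa-Holm equations: the low frequencies are bounded by time integrals of the unknown energy, and this bound is fed back into the energy relation. For the HNSE the undamped frequencies fill a strip of infinite area instead of a ball. Moreover the nonlinearity is critical for large times, as in the one-dimensional Burgers equation. Two observations overcome this. First, the entropy dissipation of the vorticity controls the supremum of the whole velocity, although it contains only a horizontal derivative. Second, the pressure is of lower order. Once its effect is subtracted from $u_1$, what remains is bounded in $L^1$.

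Entropy and moment bounds for parabolic equations go back to Nash \cite{N}. With the full Laplacian, the entropy of the vorticity was used in \cite{GW}, and its dissipation was used to control the Biot-Savart law in \cite{FHM}. A logarithmically growing a priori bound is also the starting point of the decay proof in \cite{GM}, and spatial weights are used in \cite{WWZ}. For (iii) we borrow from \cite{BL} the device of placing a small scale perturbation in a flow with large deformation, and from \cite{BS} the $L^2$ preserving dilation of the data. The passage from instability to unbounded orbits by Baire's theorem is a known one, see \cite{H}.

Section two fixes notation, and section three proves three inequalities at a fixed time. Section four states the existence theorem, whose proof is in the appendix, and derives the basic logarithmic estimate. Section five treats decay without a rate. Section six contains the optimal rate for the energy, the decay of derivatives and the lower bound. Section seven is devoted to instability.

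\section{Notation}
The norm of $L^q(\R^2)$ is $\|\cdot\|_q$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. We set $\|f\|_{H^n}^2=\sum_{k\leq n}\|\nabla^kf\|_2^2$. The divergence free fields in $H^n(\R^2)$ form $H^n_\sigma$, and $H^\infty_\sigma=\bigcap_nH^n_\sigma$. We write $\nabla^\perp=(-\pa_2,\pa_1)$. The full and the horizontal Fourier transforms are
\begin{equation}\notag
\hat f(\xi)=\int_{\R^2}e^{-ix\cdot\xi}f\,dx,\qquad \tilde f(\xi_1,x_2)=\int_\R e^{-ix_1\xi_1}f\,dx_1
\end{equation}
To a field $u\in H^2_\sigma$ we attach the pressure $p=(-\Delta)^{-1}\sum\pa_i\pa_j(u_iu_j)$ and the numbers
\begin{equation}\notag
E=\|u\|_2^2,\qquad D=\|\pa_1u\|_2^2,\qquad A=\int_\R\sup_{x_2}|\tilde u(\xi_1,x_2)|\,d\xi_1
\end{equation}
Then $\|u\|_\infty\leq A$. Incompressibility gives $\|\nabla u\|_2=\|\omega\|_2$ and $D=\|\nabla u_2\|_2^2$. When the initial vorticity $\omega_0$ is integrable and not zero, we put
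\begin{equation}\notag
\Gamma=\|\omega_0\|_1,\qquad G(t)=e+t\,\Gamma^{-2}\|\omega_0\|_2^2
\end{equation}
The letters $C,c$ stand for positive constants which are absolute unless a dependence is shown. In sections five and six, $X\lesssim Y$ means $X\leq CY$ with a constant which may depend on $u_0$ and on the exponents involved, but not on time.

\section{Preliminaries}
The first lemma bounds the velocity using only horizontal derivatives of the vorticity.

\begin{Lemma}\label{biot}
Let $u\in H^2_\sigma$ and $\omega\in L^1$. Then
\begin{equation}\label{easy}
|\hat u(\xi)|\leq\frac{\|\omega\|_1}{|\xi|},\qquad \sup_{x_2}\int_\R|u|^2\,dx_1\leq\|\omega\|_1A
\end{equation}
and for every $\theta>0$
\begin{equation}\label{fisher}
A^2\leq C\|\omega\|_1(I_\theta+\theta),\qquad\text{where}\quad I_\theta=\int_{\R^2}\frac{|\pa_1\omega|^2}{\max(|\omega|,\theta)}\,dx
\end{equation}
\end{Lemma}
\begin{proof}
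We have $\Delta u=\nabla^\perp\omega$, which gives the first bound. The Green function of $\xi_1^2-\pa_2^2$ is $e^{-|\xi_1||x_2|}/(2|\xi_1|)$, so
\begin{equation}\label{kernel}
|\tilde u(\xi_1,x_2)|\leq\int_\R e^{-|\xi_1||x_2-y|}\,|\tilde\omega(\xi_1,y)|\,dy
\end{equation}
In particular $|\tilde u|\leq\|\omega\|_1$, and the Plancherel theorem in $x_1$ gives the second bound.

For (\ref{fisher}) let $\omega_\pm$ be the positive and negative parts of $\omega$, and write
\begin{equation}\notag
\omega=g_+^2-g_-^2+r,\qquad g_\pm=\big(\sqrt{\omega_\pm}-\sqrt\theta\,\big)_+
\end{equation}
Thus $r=\omega$ where $|\omega|\leq\theta$, and $r=(2\sqrt{\theta|\omega|}-\theta)\operatorname{sgn}\omega$ elsewhere. It follows that
\begin{equation}\notag
\|g_\pm\|_2^2\leq\|\omega\|_1,\quad\|\pa_1g_\pm\|_2^2\leq I_\theta,\quad\|r\|_1\leq\|\omega\|_1,\quad\|\pa_1r\|_2^2=\theta I_\theta
\end{equation}
A function $g$ of one variable satisfies $\|\widehat{g^2}\|_{L^1}\leq\|\hat g\|_{L^1}^2\leq C\|g\|_{L^2}\|g'\|_{L^2}$. Apply this on each horizontal line and bound the exponential in (\ref{kernel}) by one. By the Cauchy-Schwarz inequality in $y$, the contribution of $g_\pm^2$ to $A$ is at most $C(\|\omega\|_1I_\theta)^{1/2}$.

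The contribution of $r$ to the right side of (\ref{kernel}) is at most $\|r\|_1$, and also at most $|\xi_1|^{-1/2}\|\tilde r(\xi_1,\cdot)\|_{L^2}$. Use the first bound for $|\xi_1|\leq\kappa$ and the second for $|\xi_1|>\kappa$. The contribution of $r$ to $A$ is then at most
\begin{equation}\notag
C\inf_{\kappa>0}\big(\kappa\|r\|_1+\kappa^{-1}\|\pa_1r\|_2\big)\leq C\|\omega\|_1^{1/2}(\theta I_\theta)^{1/4}
\end{equation}
Since $(\theta I_\theta)^{1/2}\leq\theta+I_\theta$, this proves (\ref{fisher}).
\end{proof}

The next lemma expresses that the pressure is controlled by the horizontal dissipation.

\begin{Lemma}\label{pressure}
Let $u\in H^2_\sigma$ and $\omega\in L^1$. For all $\Lambda\geq2$ and $\tau>0$,
\begin{gather}
\|p\|_2\leq\|u\|_4^2\leq AE^{1/2},\qquad\|\nabla p\|_2\leq2AD^{1/2}\label{p1}\\
\|p\|_2^2\leq C\big(\Lambda^{-2}E^2+ED\log\Lambda+\Lambda^{-1}\|u\|_{H^1}^2D\big)\label{p2}\\
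\|\pa_1e^{\tau\pa_1^2}\nabla p\|_2\leq C\tau^{-3/4}\big(\|\omega\|_1AD\big)^{1/2}\label{p3}
\end{gather}
\end{Lemma}
\begin{proof}
Put $Q=u_1\nabla^\perp u_2$. As $u$ is divergence free,
\begin{equation}\notag
-\Delta p=2(\pa_2u_1\,\pa_1u_2-\pa_1u_1\,\pa_2u_2)=2\nabla\cdot Q
\end{equation}
Hence
\begin{equation}\notag
|\hat p|\leq|\widehat{u\otimes u}|\leq E,\qquad|\xi||\hat p|\leq2|\hat Q|\leq2(ED)^{1/2}
\end{equation}
and the Plancherel theorem gives (\ref{p1}). The first two terms in (\ref{p2}) bound the integral of $|\hat p|^2$ over $|\xi|\leq\Lambda^{-1}$ and over $\Lambda^{-1}\leq|\xi|\leq\Lambda$. By the H\"older and Hausdorff-Young inequalities, the integral over $|\xi|\geq\Lambda$ is at most
\begin{equation}\notag
C\Lambda^{-1}\|\hat Q\|_4^2\leq C\Lambda^{-1}\|Q\|_{4/3}^2\leq C\Lambda^{-1}\|u\|_4^2D
\end{equation}
which gives the third term. Finally, the square of the left side of (\ref{p3}) is at most
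\begin{equation}\notag
C\int_\R\xi_1^2e^{-2\tau\xi_1^2}\int_\R|\tilde Q(\xi_1,x_2)|^2\,dx_2\,d\xi_1\leq C\tau^{-3/2}\int_\R\Big(\int_\R|Q|\,dx_1\Big)^2dx_2
\end{equation}
The last integral is at most $\|\omega\|_1AD$, by the Cauchy-Schwarz inequality and (\ref{easy}).
\end{proof}

The quantity $A$ also controls the nonlinear term in all higher energy estimates.

\begin{Lemma}\label{trilinear}
For $u\in H^\infty_\sigma$, $n\geq2$ and $j=1,2$,
\begin{equation}\notag
|\langle\pa_j^n(u\cdot\nabla u),\pa_j^nu\rangle|\leq C(n)\,A\,\|\nabla^nu\|_2\|\pa_1\nabla^nu\|_2
\end{equation}
\end{Lemma}
\begin{proof}
Recall the product estimate $\|\nabla^n(u\otimes u)\|_2\leq C(n)\|u\|_\infty\|\nabla^nu\|_2$. After one integration by parts it bounds each of
\begin{align}
\langle\pa_1^n(u\cdot\nabla u),\pa_1^nu\rangle&=-\langle\pa_1^{n-1}\nabla\cdot(u\otimes u),\pa_1^{n+1}u\rangle\notag\\
\langle\pa_2^n(u\cdot\nabla u_2),\pa_2^nu_2\rangle&=-\langle\pa_2^n(u\,u_2),\pa_2^n\nabla u_2\rangle\notag\\
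\langle\pa_2^n(u_1\pa_1u_1),\pa_2^nu_1\rangle&=-\tfrac12\langle\pa_2^n(u_1^2),\pa_1\pa_2^nu_1\rangle\notag
\end{align}
in the required way, because $\nabla u_2=(\pa_1u_2,-\pa_1u_1)$. There remains $\langle\pa_2^n(u_2\pa_2u_1),\pa_2^nu_1\rangle$. Expand it by the Leibniz rule, integrate by parts in the term where $u_2$ is not differentiated, and use $\pa_2u_2=-\pa_1u_1$. The result is a linear combination of
\begin{equation}\notag
T_i=\int_{\R^2}\pa_1\pa_2^iu_1\;\pa_2^{n-i}u_1\;\pa_2^nu_1\,dx,\qquad0\leq i\leq n-1
\end{equation}
For $k\in\R$ let $a(k)=\|\tilde u_1(k,\cdot)\|_{L^\infty}$ and $g(k)=\|\pa_2^n\tilde u_1(k,\cdot)\|_{L^2}$. The Gagliardo-Nirenberg inequality in $x_2$ gives $\|\pa_2^i\tilde u_1(k,\cdot)\|_{L^{2n/i}}\leq C(n)a(k)^{1-i/n}g(k)^{i/n}$. Therefore
\begin{align}
|T_i|&\leq C(n)\iint|k|\,\big(g(k)a(l)\big)^{i/n}\big(a(k)g(l)\big)^{1-i/n}g(-k-l)\,dk\,dl\notag\\
&\leq C(n)\iint|k|\,\big(g(k)a(l)+a(k)g(l)\big)\,g(-k-l)\,dk\,dl\notag
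\end{align}
In the second summand use $|k|\leq|l|+|k+l|$. Young's inequality then bounds both summands by $C(n)\|a\|_{L^1}\|g\|_{L^2}\|kg\|_{L^2}$.
\end{proof}

\section{Existence of Solutions for the HNSE}

\begin{Definition}\label{soln}
A solution of the HNSE is a field $u$ which satisfies (\ref{HNSE}), with the pressure of section two, and for which
\begin{equation}\notag
u\in L^\infty(0,T;H^2_\sigma),\qquad\pa_1u\in L^2(0,T;H^2)\qquad\text{for all }T>0
\end{equation}
\end{Definition}

\begin{Theorem}\label{existence}
Each $u_0\in H^2_\sigma$ gives a unique solution $u$, and
\begin{equation}\label{energy}
\frac{d}{dt}\|f\|_2^2+2\|\pa_1f\|_2^2=0\qquad\text{for }f=u\text{ and for }f=\omega
\end{equation}
If $u_0\in H^n_\sigma$, $n\geq2$, then $u$ is bounded in $L^\infty(0,T;H^n)$, and $\pa_1u$ in $L^2(0,T;H^n)$, in terms of $n$, $T$ and $\|u_0\|_{H^n}$. Any other solution $v$ satisfies
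\begin{equation}\label{continuity}
\sup_{t\leq T}\|v-u\|_2^2+\int_0^T\|\pa_1(v-u)\|_2^2\,dt\leq C(T,\|u_0\|_{H^2})\|v_0-u_0\|_2^2
\end{equation}
For fixed $t$ the map $u_0\mapsto u(t)$ is weakly sequentially continuous in $H^n_\sigma$.
\end{Theorem}
\begin{proof}
Well posedness is known in a larger class \cite{LZZ}. The statement above is derived from Lemma \ref{trilinear} in the appendix.
\end{proof}

We will need a few facts about scalars carried by the flow.

\begin{Lemma}\label{scalar}
Let $u$ be a solution. Suppose that $f\in L^\infty(0,T;H^1)$, $\pa_1f\in L^2(0,T;H^1)$, $g\in L^2(0,T;L^2)$ and
\begin{equation}\label{advect}
\pa_tf+u\cdot\nabla f-\pa_1^2f=g
\end{equation}
Let $\beta$ be convex with $\beta(0)=\beta'(0)=0$, and let $\beta'$ be Lipschitz and piecewise $C^1$. Then
\begin{equation}\label{renorm}
\frac{d}{dt}\int\beta(f)\,dx+\int\beta''(f)|\pa_1f|^2\,dx=\int\beta'(f)g\,dx
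\end{equation}
Moreover $\|f(t)\|_1\leq\|f(0)\|_1+\int_0^t\|g\|_1\,ds$. If $g=0$ and $f(0)\geq0$, then $f\geq0$.
\end{Lemma}
\begin{proof}
Each term of (\ref{advect}) is in $L^2(0,T;L^2)$, so we may multiply by $\beta'(f)$. The transport term drops out because $\beta(f)\in W^{1,1}$ and $u$ is bounded and divergence free. For the $L^1$ bound take $\beta'(s)=s/\max(|s|,\theta)$ and let $\theta\to0$. For the sign take $\beta(s)=\min(s,0)^2$.
\end{proof}

The vorticity solves (\ref{advect}) with $g=0$, so $\|\omega(t)\|_1\leq\Gamma$. All that follows rests on the next estimate. It says that, in an averaged sense, the velocity is of size $\Gamma t^{-1/2}$.

\begin{Theorem}\label{log}
Let $u$ be the solution with data $u_0\in H^2_\sigma$, $\omega_0\in L^1$. For all $T>0$,
\begin{equation}\label{logbound}
\int_0^TA(t)^2\,dt\leq C\,\Gamma^2\log G(T)
\end{equation}
\end{Theorem}
\begin{proof}
Use (\ref{renorm}) with $f=\omega$ and $\beta''(s)=1/\max(|s|,\theta)$. We have
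\begin{equation}\notag
0\leq\beta(s)\leq|s|\big(1+\log(1+|s|/\theta)\big)
\end{equation}
Jensen's inequality for the probability measure $\Gamma^{-1}|\omega_0|\,dx$ gives
\begin{equation}\notag
\int_0^TI_\theta\,dt\leq\int\beta(\omega_0)\,dx\leq\Gamma+\Gamma\log\Big(1+\frac{\|\omega_0\|_2^2}{\Gamma\theta}\Big)
\end{equation}
Now integrate (\ref{fisher}) in time and choose $\theta=\Gamma/T$.
\end{proof}

\begin{Corollary}\label{poly}
If $u_0\in H^n_\sigma$, $n\geq2$, and $\omega_0\in L^1$, then
\begin{equation}\notag
\|\nabla^nu(t)\|_2\leq C(n)\|\nabla^nu_0\|_2\,G(t)^{C(n)\Gamma^2}
\end{equation}
\end{Corollary}
\begin{proof}
Suppose first that $u_0\in H^\infty_\sigma$. The quantity $Y=\|\pa_1^nu\|_2^2+\|\pa_2^nu\|_2^2$ is equivalent to $\|\nabla^nu\|_2^2$. By Lemma \ref{trilinear} and Young's inequality,
\begin{equation}\label{higher}
Y'+c(n)\|\pa_1\nabla^nu\|_2^2\leq C(n)A^2Y
\end{equation}
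The Gronwall inequality and (\ref{logbound}) give the bound. In general, mollify $u_0$ and pass to the limit using (\ref{continuity}).
\end{proof}

\section{Large Time Behavior of the HNSE: Non-Uniform Decay}
Energy can avoid dissipation only by moving to small values of $\xi_1$, and to do so it must spread horizontally. The next lemma makes this precise and limits the speed of the spreading. It applies to the energy and to the enstrophy alike.

\begin{Lemma}\label{spread}
Let $u$ be a solution with $\omega_0\in L^1$, let $f=u$ or $f=\omega$, and put $F=\|f\|_2^2$.

(a) If $\phi=\phi(x_1)$ is bounded, nonnegative and $1$-Lipschitz, then
\begin{equation}\notag
\frac{d}{dt}\int\phi|f|^2\,dx\leq3AF+2F^{1/2}\|\pa_1f\|_2
\end{equation}

(b) If $\int_{|x_1|>R}|f|^2\,dx\leq F/16$ at some time, then $\|\pa_1f\|_2^2\geq cF/R^2$ at that time.
\end{Lemma}
\begin{proof}
Multiplying (\ref{HNSE}) by $2\phi u$ gives
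\begin{equation}\notag
\frac{d}{dt}\int\phi|u|^2\,dx+2\int\phi|\pa_1u|^2\,dx=\int\phi'\,\big(u_1|u|^2+2pu_1-2u\cdot\pa_1u\big)\,dx
\end{equation}
and (a) follows from (\ref{p1}). For $\omega$ the computation is the same, without the pressure.

For (b) let $P$ be the projection on the frequencies $|\xi_1|\leq\kappa$, where $\kappa=\pi/(32R)$. Let $f_R$ be the product of $f$ with the indicator of $\{|x_1|\leq R\}$. Since $|\tilde f_R|^2\leq2R\int|f|^2\,dx_1$, we have $\|Pf_R\|_2^2\leq2\kappa RF/\pi=F/16$. Hence $\|Pf\|_2^2\leq F/4$, and $\|\pa_1f\|_2^2\geq\kappa^2(F-\|Pf\|_2^2)\geq3\kappa^2F/4$.
\end{proof}

\begin{Theorem}\label{norate}
Let $u$ be the solution with data $u_0\in H^2_\sigma$, $\omega_0\in L^1$. Then
\begin{equation}\notag
\lim_{t\to\infty}\|u(t)\|_{H^1}=0
\end{equation}
\end{Theorem}
\begin{proof}
Let $f=u$ or $f=\omega$, and suppose that $F=\|f\|_2^2$ decreases to $F_\infty>0$. Put $h=A+\|\pa_1f\|_2$. By (\ref{energy}) and (\ref{logbound}), $\int_0^Th^2\,dt\lesssim\log T$ for $T\geq2$.

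Choose $R_0>0$ with $\int_{|x_1|>R_0}|f(0)|^2\,dx\leq F_\infty/32$. For $R\geq R_0$, Lemma \ref{spread}(a) with $\phi=\min((|x_1|-R_0)_+,R)$ gives
\begin{equation}\notag
\int_{|x_1|>2R}|f(t)|^2\,dx\leq\frac{F_\infty}{32}+\frac{C_1}{R}\int_0^th\,ds
\end{equation}
where $C_1$ depends on $F(0)$. Take $R=R(t)=R_0+32C_1F_\infty^{-1}\int_0^th\,ds$. Lemma \ref{spread}(b) yields $R(t)^{-2}\lesssim\|\pa_1f\|_2^2$, so $R^{-2}$ is integrable on $(0,\infty)$. On the other hand, Hardy's inequality gives $\int_1^Tt^{-2}R^2\,dt\lesssim1+\int_0^Th^2\,dt$. Thus
\begin{equation}\notag
(\log T)^2\leq\int_1^T\frac{R^2}{t^2}\,dt\int_1^T\frac{dt}{R^2}\lesssim\log T
\end{equation}
which is false for large $T$.
\end{proof}

\begin{Remark}\label{dilation}
No rate can depend only on $\Gamma$ and on a bound for the Sobolev norms of the data. Indeed, $u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$ is again a solution, with the same $\Gamma$, and $\|\nabla^ku^\lambda(t)\|_2=\lambda^k\|\nabla^ku(\lambda^2t)\|_2$. For fixed $t$ we have $\|u^\lambda(t)\|_2\to\|u_0\|_2$ as $\lambda\to0$.
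\end{Remark}

\section{Large Time Behavior of the HNSE: Algebraic Decay}
We call $u_0$ \emph{localized} if
\begin{equation}\notag
u_0\in H^2_\sigma\qquad\text{and}\qquad(1+|x|)\,\omega_0\in L^1\cap L^2
\end{equation}
This includes the divergence free Schwartz fields, and the velocity of any smooth, compactly supported vorticity with mean zero. The main result is Theorem \ref{main}.

Let $S(t)=\{\xi:|\xi_1|\leq(1+t)^{-1/2}\}$. Discarding the dissipation inside this strip, we find from (\ref{energy}) and the Plancherel theorem that
\begin{equation}\label{split}
\frac{d}{dt}\Big((1+t)^2\|f\|_2^2\Big)\leq(1+t)\int_{S(t)}|\hat f|^2\,d\xi\qquad\text{for }f=u,\ f=\omega
\end{equation}
The first bound in (\ref{easy}) takes care of the part of the strip where $|\xi_2|$ is large. For the other part we will write $u_1=w+b$, with $w$ controlled in $L^1$ and $b$ small in $L^2$. We begin with the data.

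\begin{Lemma}\label{data}
Let $u_0$ be localized. Then $\hat u_0\in L^\infty$ and $|x|^{1/2}u_0\in L^2$. The first component can be written $u_{0,1}=w_0+b_0$, where
\begin{equation}\notag
w_0\in L^1,\qquad|\hat b_0(\xi)|\lesssim\frac{|\xi_1|}{|\xi|}e^{-|\xi|^2}
\end{equation}
\end{Lemma}
\begin{proof}
The function $\hat\omega_0$ is Lipschitz and belongs to $H^1$, and $\hat u_0=i(\xi_2,-\xi_1)|\xi|^{-2}\hat\omega_0$. Since $u_0\in L^2$, we must have $\hat\omega_0(0)=0$. So $|\hat u_0|\lesssim1$ and $|\nabla\hat u_0|\lesssim|\xi|^{-1}$. Thus $\hat u_0$ is in $W^{1,4/3}\subset H^{1/2}$ near the origin, and in $H^1$ away from it. This gives $|x|^{1/2}u_0\in L^2$.

As in \cite{DZ}, the field $m(x)=-\int_0^1s^{-3}x\,\omega_0(x/s)\,ds$ is integrable and satisfies $\nabla\cdot m=\omega_0$. Hence
\begin{equation}\notag
\hat u_{0,1}+\hat m_2=\xi_1|\xi|^{-2}(\xi_1\hat m_2-\xi_2\hat m_1)
\end{equation}
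and $b_0=e^\Delta(u_{0,1}+m_2)$ has the stated bound. Since $\Delta u_{0,1}=-\pa_2\omega_0$, the remainder is $w_0=\int_0^1\pa_2e^{s\Delta}\omega_0\,ds-e^\Delta m_2$, which is integrable.
\end{proof}

Next we obtain some algebraic rate, with an exponent which may be very small. The splitting frequency in this step is chosen by the solution itself.

\begin{Lemma}\label{somerate}
If $u_0$ is localized, there is a $\gamma>0$, depending only on $\Gamma$, such that $\|u(t)\|_{H^1}^2\lesssim(1+t)^{-\gamma}$.
\end{Lemma}
\begin{proof}
Let $f=u$ or $f=\omega$.  We may assume that $F=\|f\|_2^2$ never vanishes. Put $y=\log(F(0)/F)$, so that $y'=2\|\pa_1f\|_2^2/F$, and
\begin{equation}\notag
X(t)=\int|x_1||f(0)|^2\,dx+\int_0^t\big(3AF+2F^{1/2}\|\pa_1f\|_2\big)\,ds
\end{equation}
This is finite by Lemma \ref{data}. Lemma \ref{spread}(a) and monotone convergence give $\int|x_1||f(t)|^2\,dx\leq X(t)$. So Lemma \ref{spread}(b) applies with $R=16X/F$, and
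\begin{equation}\label{yprime}
y'\geq c\,F^2/X^2
\end{equation}
Consequently, for any $\delta\in(0,1)$,
\begin{equation}\notag
(\log X)'\leq C\big(A+\sqrt{y'}\,\big)\frac FX\leq C\big(A\sqrt{y'}+y'\big)\leq\delta A^2+\frac C\delta\,y'
\end{equation}
By (\ref{logbound}) we can fix $\delta=\delta(\Gamma)$ so that $\exp(\delta\int_0^tA^2\,ds)\lesssim(1+t)^{1/4}$. Then $X/F\lesssim(1+t)^{1/4}e^{Ky}$ with $K=1+C/\delta$. Returning to (\ref{yprime}), we find $(1+t)^{-1/2}\lesssim(e^{2Ky})'$. Hence $(1+t)^{1/2}\lesssim e^{2Ky}$, which is the claim with $\gamma=1/(4K)$.
\end{proof}

Now define $b$ by
\begin{equation}\label{beq}
\pa_tb-\pa_1^2b=-\pa_1p,\qquad b(0)=b_0
\end{equation}
and let $w=u_1-b$. No pressure appears in the equation for $w$:
\begin{equation}\label{weq}
\pa_tw+u\cdot\nabla w-\pa_1^2w=-u_1\pa_1b-u_2\pa_2b,\qquad w(0)=w_0
\end{equation}
Since $p\in L^\infty(0,T;H^1)$ for every $T$, both $b$ and $w$ have the regularity required in Lemma \ref{scalar}. The following lemma shows that each product on the right of (\ref{weq}) has a factor which decays faster than its counterpart in $u_1\pa_1u_1$.

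\begin{Lemma}\label{gain}
Let $u_0$ be localized and suppose that $E(t)\lesssim(1+t)^{-\gamma}$ for some $\gamma\in(0,1/2)$. For $T\geq2$ and $L=\log(2+T)$,
\begin{align}
\sup_{T\leq t\leq2T}\|b\|_2^2+\int_T^{2T}\|\pa_1b\|_2^2\,dt&\lesssim T^{-2\gamma}L\label{b1}\\
\int_T^{2T}\|\pa_2b\|_2^2\,dt&\lesssim T^{-\gamma}L\label{b2}\\
\int_T^{2T}\|u_2\|_2^2\,dt&\lesssim T^{1-4\gamma/3}\label{u2}
\end{align}
\end{Lemma}
\begin{proof}
For $T\geq1$ we have $\int_T^{2T}D\,dt\lesssim T^{-\gamma}$ by (\ref{energy}), and $\int_0^{2T}A^2\,dt\lesssim L$ by (\ref{logbound}). Then (\ref{p2}) with $\Lambda=2+T$, and (\ref{p1}), give
\begin{equation}\label{recent}
\int_T^{2T}\|p\|_2^2\,dt\lesssim T^{-2\gamma}L,\qquad\int_T^{2T}\|\nabla p\|_2\,dt\lesssim T^{-\gamma/2}L^{1/2}
\end{equation}
Use H\"older's inequality on dyadic intervals and sum. As $\gamma<1/2$,
\begin{equation}\label{past}
\int_0^T\|p\|_2\,dt\lesssim T^{1/2-\gamma}L^{1/2},\qquad\int_0^T(AD)^{1/2}\,dt\lesssim T^{1/4-\gamma/2}L^{1/4}
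\end{equation}

Let $T\geq2$. For $t\in[T,2T]$ write $b=b^0+b^1+b^2$, where
\begin{equation}\notag
b^0=e^{t\pa_1^2}b_0,\quad b^1=-\int_0^{T/2}\pa_1e^{(t-s)\pa_1^2}p\,ds,\quad b^2=-\int_{T/2}^t\pa_1e^{(t-s)\pa_1^2}p\,ds
\end{equation}
From Lemma \ref{data} and $\int_\R\xi_1^2|\xi|^{-2}\,d\xi_2=\pi|\xi_1|$ we get
\begin{equation}\notag
\|b^0\|_2^2\lesssim T^{-1},\qquad\|\pa_1b^0\|_2^2\lesssim T^{-2},\qquad\|\pa_2b^0\|_2^2\lesssim T^{-3/2}
\end{equation}
In $b^1$ we have $t-s\geq T/2$. The operator $\pa_1^ke^{\tau\pa_1^2}$ has norm $C(k)\tau^{-k/2}$ in $L^2$. Together with (\ref{p3}) and (\ref{past}) this gives
\begin{equation}\notag
\|b^1\|_2^2\lesssim T^{-2\gamma}L,\qquad\|\pa_1b^1\|_2^2\lesssim T^{-1-2\gamma}L,\qquad\|\pa_2b^1\|_2^2\lesssim T^{-1-\gamma}L
\end{equation}
The energy estimate for (\ref{beq}), started from zero at time $T/2$, gives
\begin{equation}\notag
\|b^2(t)\|_2^2+\int_{T/2}^t\|\pa_1b^2\|_2^2\,ds\leq\int_{T/2}^{2T}\|p\|_2^2\,ds
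\end{equation}
Minkowski's inequality and the identity $\int_0^\infty\|\pa_1e^{\tau\pa_1^2}f\|_2^2\,d\tau=\frac12\|f\|_2^2$ give
\begin{equation}\notag
\Big(\int_T^{2T}\|\pa_2b^2\|_2^2\,dt\Big)^{1/2}\leq\int_{T/2}^{2T}\|\pa_2p\|_2\,ds
\end{equation}
In view of (\ref{recent}), these bounds prove (\ref{b1}) and (\ref{b2}).

The dissipation $D$ controls the full gradient of $u_2$, so for this component we can split along a ball. Since $|\widehat{u\otimes u}|\leq E$, Duhamel's formula gives
\begin{equation}\notag
|\hat u(\xi,t)|\leq|\hat u_0(\xi)|+|\xi|\int_0^tE\,ds\lesssim1+|\xi|T^{1-\gamma},\qquad t\leq2T
\end{equation}
Splitting at $|\xi|=\rho$ we obtain $\|u_2\|_2^2\lesssim\rho^2+\rho^4T^{2-2\gamma}+\rho^{-2}D$. Choose $\rho^2=T^{\gamma/3-1}$ and integrate over $[T,2T]$. The result is $\lesssim T^{\gamma/3}+T^{1-4\gamma/3}$, and the second term is the larger.
\end{proof}

\begin{Theorem}\label{main}
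Let $u$ be the solution of the HNSE with localized data $u_0$, of any size. Then
\begin{equation}\notag
\|u(t)\|_2^2\leq C(u_0)(1+t)^{-1/2}\qquad\text{for all }t\geq0
\end{equation}
\end{Theorem}
\begin{proof}
Suppose that $E\lesssim(1+t)^{-\gamma}$ with $0<\gamma<1/2$. We will show that the same holds with
\begin{equation}\notag
\gamma'=\min(9\gamma/8,\,1/2)
\end{equation}
in place of $\gamma$. Starting from Lemma \ref{somerate}, finitely many such steps reach the exponent $1/2$.

By the Cauchy-Schwarz inequality and Lemma \ref{gain}, for $T\geq2$,
\begin{align}
\int_T^{2T}\|u_1\pa_1b+u_2\pa_2b\|_1\,dt&\lesssim\big(T^{1/2-\gamma/2}\,T^{-\gamma}+T^{1/2-2\gamma/3}\,T^{-\gamma/2}\big)L^{1/2}\notag\\
&\lesssim T^{1/2-7\gamma/6}L^{1/2}\notag
\end{align}
Note that $7\gamma/6>\gamma'$. Apply Lemma \ref{scalar} to (\ref{weq}) and sum over dyadic intervals to find
\begin{equation}\notag
|\hat w(\xi,t)|\leq\|w(t)\|_1\lesssim(1+t)^{1/2-\gamma'}
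\end{equation}

Cut the strip $S(t)$ at $|\xi_2|=\mu$, where $\mu=(1+t)^{\gamma'-1/2}$. For $|\xi_2|\leq\mu$ use $\hat u_1=\hat w+\hat b$. For $|\xi_2|>\mu$ use $|\hat u_1|\leq\Gamma/|\xi_2|$. Then
\begin{align}
\int_{S(t)}|\hat u|^2\,d\xi&\lesssim(1+t)^{-1/2}\big(\mu\|w\|_1^2+\Gamma^2\mu^{-1}\big)+\|b\|_2^2+\|u_2\|_2^2\notag\\
&\lesssim(1+t)^{-\gamma'}+\|u_2\|_2^2\notag
\end{align}
where we used (\ref{b1}) and $2\gamma>\gamma'$. Insert this in (\ref{split}) and integrate, using (\ref{u2}) on dyadic intervals:
\begin{equation}\notag
(1+t)^2E(t)\lesssim(1+t)^{2-\gamma'}+(1+t)^{2-4\gamma/3}
\end{equation}
As $4\gamma/3>\gamma'$, the step is complete.
\end{proof}

We turn to derivatives. Here no localization is needed, but the Reynolds number enters the exponent.

\begin{Theorem}\label{derivatives}
Let $u_0\in H^N_\sigma$, $N\geq2$, and $\omega_0\in L^1$. Put $M=\|u_0\|_{H^N}+\Gamma$. For $1\leq n\leq N$,
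\begin{equation}\notag
\|\nabla^nu(t)\|_2\leq C(N)\,M\,(1+t)^{-\frac{N-n}{4N-2}}\,G(t)^{C(N)\Gamma^2}
\end{equation}
\end{Theorem}
\begin{proof}
The case $n=N$ is Corollary \ref{poly}. Since $|\hat\omega|\leq\Gamma$, cutting the strip at $|\xi_2|=\mu$ gives
\begin{equation}\notag
\int_{S(t)}|\hat\omega|^2\,d\xi\leq C\,\Gamma^2\mu(1+t)^{-1/2}+C\mu^{2-2N}\|\nabla^Nu\|_2^2
\end{equation}
Take $\mu=(1+t)^{1/(4N-2)}$, use Corollary \ref{poly}, and integrate (\ref{split}) with $f=\omega$. As $G$ is increasing, this proves the case $n=1$. The others follow by interpolation between $n=1$ and $n=N$.
\end{proof}

\begin{Corollary}\label{stable}
(a) For $n\geq1$ there is an $\epsilon(n)>0$ with the following property. If $M=\|u_0\|_{H^{n+1}}+\Gamma\leq\epsilon(n)$, then $\|u(t)\|_{H^n}\leq C(n)M$ for all $t$, and $\|u(t)\|_{H^n}\to0$.

(b) For $n\geq1$ and $\delta>0$ there is a $\Gamma_0(n,\delta)>0$ with the following property. If $u_0\in H^\infty_\sigma$ and $\Gamma\leq\Gamma_0$, then $\|\nabla^nu(t)\|_2\lesssim(1+t)^{-1/4+\delta}$, however large the Sobolev norms of $u_0$ are.
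\end{Corollary}
\begin{proof}
Since $\Gamma$ and $\|\omega_0\|_2$ are at most $M$,
\begin{equation}\notag
\Gamma^2\log G(t)\leq\Gamma^2\log(e+t)+\Gamma^2\log(M^2/\Gamma^2)\leq2M^2\log(e+t)
\end{equation}
So (a) follows from Theorem \ref{derivatives} with $N=n+1$, from (\ref{energy}) and from Theorem \ref{norate}. For (b) take $N$ large and then $\Gamma_0$ small.
\end{proof}

The last result of this section shows that the exponent $1/4$ cannot be raised, either for $\|u\|_2$ or for $\|\omega\|_2$.

\begin{Theorem}\label{lower}
Let $\omega_0\in C_0^\infty(\R^2)$ be odd in $x_2$, nonnegative for $x_2>0$, and not zero. Then for $t\geq2$
\begin{equation}\label{product}
\|u(t)\|_2\,\|\omega(t)\|_2\gtrsim(t\log t)^{-1/2}
\end{equation}
In particular $\|\omega(t)\|_2\gtrsim t^{-1/4}(\log t)^{-1/2}$. If $\delta>0$ and $\Gamma\leq\Gamma_0(1,\delta/2)$, then also $\|u(t)\|_2\gtrsim t^{-1/4-\delta}$.
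\end{Theorem}
\begin{proof}
By uniqueness $\omega$ and $u_2$ remain odd in $x_2$. So the product $f$ of $\omega$ with the indicator of $\{x_2>0\}$ satisfies the hypotheses of Lemma \ref{scalar} with $g=0$. It is nonnegative and has constant integral $\Gamma/2$. The weight $\rho=(1+t+|x|^2)^{1/2}$ satisfies
\begin{equation}\notag
\pa_t\rho+u\cdot\nabla\rho+\pa_1^2\rho\leq A+2(1+t)^{-1/2}
\end{equation}
Testing the equation of $f$ with truncations of $\rho$, and using (\ref{logbound}), we get $\int\rho f\,dx\lesssim(t\log t)^{1/2}$. Thus the integral of $f(t)$ over a ball $\{|x|\leq R\}$ with $R\lesssim(t\log t)^{1/2}$ is at least $\Gamma/4$.

On the axis the Biot-Savart law reads
\begin{equation}\notag
u_1(x_1,0,t)=\frac1\pi\int\frac{y_2}{(x_1-y_1)^2+y_2^2}\,f(y,t)\,dy
\end{equation}
For $|y|\leq R$ and $y_2>0$, the integral of this kernel over $|x_1|\leq2R$ is at least $1/2$. By the Cauchy-Schwarz and trace inequalities,
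\begin{equation}\notag
\frac\Gamma8\leq\int_{-2R}^{2R}u_1(x_1,0,t)\,dx_1\leq CR^{1/2}\|u\|_2^{1/2}\|\omega\|_2^{1/2}
\end{equation}
This is (\ref{product}). The other statements follow from Theorem \ref{main} and Corollary \ref{stable}(b).
\end{proof}

\begin{Remark}
For localized data with large $\Gamma$ we have the optimal rate for the energy, some algebraic rate for the enstrophy, and a polynomial bound in $H^2$. We do not decide whether the $H^2$ norm of such a solution can be unbounded.
\end{Remark}

\section{Instability of the HNSE in Sobolev Spaces}
By (\ref{energy}) the rest state is stable in $H^1$. We now show that this fails in $H^n$ for $n\geq2$. A long thin jet can be small in every Sobolev space and still have a large Reynolds number. Its pressure is negligible, so on its axis it obeys the Burgers equation. A steep rarefaction wave then compresses the fluid vertically by a large factor, and this amplifies the vertical derivatives of a fine perturbation.

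\begin{Theorem}\label{unstable}
Let $n\geq2$ and $\epsilon>0$. There is a divergence free $u_0\in C_0^\infty(\R^2)$ such that
\begin{equation}\notag
\|u_0\|_{H^n}\leq\epsilon\qquad\text{and}\qquad\sup_{t\geq0}\|u(t)\|_{H^n}\geq1/\epsilon
\end{equation}
\end{Theorem}
\begin{proof}
We work on the time interval $[0,1]$ with a small viscosity $\nu$, and return to viscosity one by the map
\begin{equation}\label{rescale}
u\mapsto\mathcal{S}u=\frac\lambda\nu\,u\Big(\lambda x,\frac{\lambda^2t}\nu\Big)
\end{equation}
which multiplies $\|\nabla^ku\|_2$ by $\lambda^k/\nu$. Put $K=16/\epsilon^2$. Constants in this proof may depend on $n$ and $\epsilon$.

\emph{Step 1. The limiting flow.} Choose $U\in C_0^\infty(\R)$ with $U'\geq-1/2$ everywhere and $U'\geq K$ on an open interval $J$. The equation $\pa_tB+B\pa_1B=0$ with $B(0)=U$ has a smooth, compactly supported solution for $0\leq t\leq1$. The field $V=(B,-x_2\pa_1B)$ has the area preserving flow
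\begin{equation}\notag
x\mapsto\Big(x_1+tU(x_1),\ \frac{x_2}{1+tU'(x_1)}\Big)
\end{equation}
Fix $\phi\in C_0^\infty(J\times\R)$, odd in $x_2$, with $\|\pa_2^{n+1}\phi\|_2=1$. Let $\Theta$ solve $\pa_t\Theta+V\cdot\nabla\Theta=0$ with $\Theta(0)=\pa_2^2\phi$. Then
\begin{equation}\label{amplify}
\|\pa_2^{n-1}\Theta(1)\|_2=\|(1+U')^{n-1}\pa_2^{n+1}\phi\|_2\geq K
\end{equation}

\emph{Step 2. The jet.} Fix an odd $\chi\in C_0^\infty(\R)$ with $\chi'(0)=1$. For small $h>0$ let $u$ be the solution with viscosity $\nu$ and data
\begin{equation}\notag
u_0=-\nabla^\perp\big(h\,U(x_1)\chi(x_2/h)\big)
\end{equation}
We have $\|u_0\|_2^2\leq Ch$, $\|\omega_0\|_2^2\leq C/h$ and $c\leq\Gamma\leq C$. By (\ref{p1}), (\ref{energy}) and (\ref{logbound}),
\begin{equation}\notag
\|p\|_2\leq C\|u\|_2\|\omega\|_2\leq C,\qquad\int_0^1\|\nabla p\|_2\,dt\leq C(\nu)\big(h\log(1/h)\big)^{1/2}
\end{equation}
So the trace $p_*(x_1,t)=p(x_1,0,t)$ tends to zero in $L^2(\R\times(0,1))$ as $h\to0$. Fix $h=h(\nu)\leq\nu^4$ such that the square of its norm is at most $\nu^3$.

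By symmetry $u_2=0$ on the axis. Hence $q(x_1,t)=u_1(x_1,0,t)$ solves
\begin{equation}\notag
\pa_tq+q\pa_1q-\nu\pa_1^2q=-\pa_1p_*,\qquad q(0)=U
\end{equation}
Subtract the equation of $B$ and multiply by $q-B$. With norms in $L^2(\R)$,
\begin{equation}\notag
\frac d{dt}\|q-B\|^2+\nu\|\pa_1(q-B)\|^2\leq C\|q-B\|^2+C\nu^2+\nu^{-1}\|p_*\|^2
\end{equation}
By the Gronwall inequality, $\int_0^1\|q-B\|_{H^1(\R)}^2\,dt\leq C\nu$. Therefore
\begin{equation}\label{Vnu}
V_\nu=(q,-x_2\pa_1q)\to V\quad\text{in }L^2_{loc}(\R^2\times[0,1])\quad\text{as }\nu\to0
\end{equation}
Also $\|\mathcal{S}u_0\|_2\leq C\nu$ for every $\lambda$. So for small $\nu$ we can fix $\lambda=\lambda(\nu)$ with $\|\mathcal{S}u_0\|_{H^n}\leq\epsilon/2$.

\emph{Step 3. The perturbation.} Keep $\nu$, $h$ and $\lambda$ fixed, and put $a=\epsilon\nu\lambda^{-n}/4$. Let $u^\eta$ be the solution with viscosity $\nu$ and data
\begin{equation}\notag
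u_0^\eta=u_0+a\,\eta^{n+1/2}\,\nabla^\perp\big(\phi(x_1,x_2/\eta)\big)
\end{equation}
As $\eta\to0$, we have $\|\nabla^k(u_0^\eta-u_0)\|_2=O(\eta^{n-k})$ for $k\leq n$, and $\|\nabla^n(u_0^\eta-u_0)\|_2\to a$. Thus $\|\mathcal{S}u_0^\eta\|_{H^n}\leq\epsilon$ for small $\eta$. By (\ref{continuity}), $u^\eta-u$ is $O(\eta^n)$ in $L^\infty(0,1;L^2)$, and so is $\pa_1(u^\eta-u)$ in $L^2(0,1;L^2)$. Interpolating with the $H^2$ bounds of Theorem \ref{existence},
\begin{equation}\label{unif}
\sup_{t\leq1}\|u^\eta-u\|_\infty+\int_0^1\|\pa_1(u^\eta-u)\|_\infty^2\,dt\to0
\end{equation}
Define
\begin{align}
\Theta^\eta(x,t)&=a^{-1}\eta^{3/2-n}\,(\omega^\eta-\omega)(x_1,\eta x_2,t)\notag\\
V^\eta(x,t)&=(u_1^\eta,\ \eta^{-1}u_2^\eta)(x_1,\eta x_2,t)\notag
\end{align}
The field $V^\eta$ is divergence free, $\Theta^\eta(0)=\pa_2^2\phi+\eta^2\pa_1^2\phi$, and
\begin{equation}\label{thetaeq}
\pa_t\Theta^\eta+V^\eta\cdot\nabla\Theta^\eta-\nu\pa_1^2\Theta^\eta=g^\eta
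\end{equation}
where $\|g^\eta\|_2=a^{-1}\eta^{1-n}\|(u^\eta-u)\cdot\nabla\omega\|_2=O(\eta)$ uniformly in $t\leq1$. Since $u_2^\eta$ vanishes on the axis,
\begin{equation}\notag
V_2^\eta(x,t)=-\int_0^{x_2}\pa_1u_1^\eta(x_1,\eta y,t)\,dy
\end{equation}
By (\ref{unif}) and the smoothness of $u$, it follows that $V^\eta\to V_\nu$ in $L^2_{loc}(\R^2\times[0,1])$ as $\eta\to0$.

\emph{Step 4. Conclusion.} By Step 3 and (\ref{Vnu}), we can choose $\eta=\eta(\nu)\leq\nu$ such that $\|\mathcal{S}u_0^\eta\|_{H^n}\leq\epsilon$, $\|g^\eta\|_2\leq\nu$, and $V^\eta\to V$ in $L^2_{loc}$ as $\nu\to0$. The energy estimate for (\ref{thetaeq}) bounds $\Theta^\eta$ in $L^\infty(0,1;L^2)$, uniformly in $\nu$. If $\zeta$ solves $\pa_t\zeta+V\cdot\nabla\zeta=0$ with $\zeta(1)\in C_0^\infty$, then
\begin{equation}\notag
\langle\Theta^\eta,\zeta\rangle\Big|_{t=0}^{t=1}=\int_0^1\Big(\langle\Theta^\eta,(V^\eta-V)\cdot\nabla\zeta+\nu\pa_1^2\zeta\rangle+\langle g^\eta,\zeta\rangle\Big)\,dt\to0
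\end{equation}
Since $\langle\Theta,\zeta\rangle$ is constant in time, $\Theta^\eta(1)$ converges weakly to $\Theta(1)$. By (\ref{amplify}), for small $\nu$,
\begin{equation}\notag
\|\nabla^n(u^\eta-u)(1)\|_2\geq\|\pa_2^{n-1}(\omega^\eta-\omega)(1)\|_2=a\|\pa_2^{n-1}\Theta^\eta(1)\|_2\geq aK/2
\end{equation}
So $\mathcal{S}u$ and $\mathcal{S}u^\eta$, whose data have $H^n$ norm at most $\epsilon$, differ at time $\nu/\lambda^2$ by at least $\epsilon K/8=2/\epsilon$ in $H^n$. One of them is the required solution.
\end{proof}

\begin{Corollary}\label{generic}
For $n\geq2$, the data with $\limsup_{t\to\infty}\|u(t)\|_{H^n}=\infty$ form a dense $G_\delta$ subset of $H^n_\sigma$.
\end{Corollary}
\begin{proof}
Let $O_k$ be the set of data with $\sup_t\|u(t)\|_{H^n}>k$. It is open by the weak continuity in Theorem \ref{existence}, and it is invariant under translations. By Theorem \ref{unstable} it contains some $v_0$ of arbitrarily small norm. For any $u_0\in H^n_\sigma$, the data $u_0(x_1+j,x_2)+v_0(x)$ converge weakly to $v_0$ as $j\to\infty$, so they lie in $O_k$ for large $j$. Translating back shows that $O_k$ is dense. Solutions are bounded on finite time intervals, so the set in question is $\bigcap_kO_k$, and Baire's theorem applies.
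\end{proof}

\section{Appendix}
We prove Theorem \ref{existence}. Let $\mathbb{P}_k$ be the orthogonal projection on the divergence free fields with frequencies in $\{|\xi|\leq k\}$. Consider the ordinary differential equation
\begin{equation}\notag
\pa_tu^k+\mathbb{P}_k(u^k\cdot\nabla u^k)=\pa_1^2u^k,\qquad u^k(0)=\mathbb{P}_ku_0
\end{equation}
in the range of $\mathbb{P}_k$. A planar divergence free field satisfies $\langle u\cdot\nabla u,u\rangle=\langle u\cdot\nabla u,\Delta u\rangle=0$. So $u^k$ obeys (\ref{energy}) and exists for all time. The Sobolev inequality in $x_2$ and the Cauchy-Schwarz inequality in $\xi_1$ give
\begin{equation}\notag
A\leq C\big(\|u\|_{H^1}+\|\pa_1u\|_{H^1}\big)
\end{equation}
Hence $\int_0^TA^2\,dt\leq C(1+T)\|u_0\|_{H^1}^2$ for each $u^k$. Inequality (\ref{higher}) also holds for $u^k$, and it gives the stated $H^n$ bounds uniformly in $k$. The equation then bounds $\pa_tu^k$ in $L^2(0,T;H^1)$. By the Aubin-Lions lemma a subsequence converges in $C([0,T];L^2_{loc})$ for every $T$, and the limit is a solution. Any solution has $\pa_tu\in L^2(0,T;H^1)$, which justifies (\ref{energy}).

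Let $u,v$ be two solutions and $z=v-u$. Then
\begin{equation}\notag
\frac12\frac d{dt}\|z\|_2^2+\|\pa_1z\|_2^2=-\langle z\cdot\nabla u,z\rangle\leq\|\pa_1u\|_\infty\|z\|_2^2+\|z_2\|_4\|\pa_2u\|_4\|z\|_2
\end{equation}
Since $\|\nabla z_2\|_2=\|\pa_1z\|_2$, we have $\|z_2\|_4\leq C(\|z\|_2+\|\pa_1z\|_2)$. Therefore
\begin{equation}\notag
\frac d{dt}\|z\|_2^2+\|\pa_1z\|_2^2\leq C\big(1+\|\pa_1u\|_{H^2}+\|u\|_{H^2}^2\big)\|z\|_2^2
\end{equation}
The Gronwall inequality gives uniqueness and (\ref{continuity}).

Finally, let a sequence of data converge weakly in $H^n_\sigma$. The solutions obey the bounds above uniformly, so the same compactness argument applies to them. By uniqueness every limit point is the solution with the limiting data. This proves the weak continuity.

\begin{thebibliography}{99}

\bibitem{BS} C. Bjorland and M. E. Schonbek, On questions of decay and existence for the viscous Camassa-Holm equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 907--936.

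\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015), 97--157.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} 34 (2000), 315--335.

\bibitem{DWXZ} B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential decay for the 2D anisotropic Navier-Stokes equations with horizontal dissipation, \emph{J. Math. Fluid Mech.} 23 (2021).

\bibitem{DZ} J. Duoandikoetxea and E. Zuazua, Moments, masses de Dirac et d\'ecomposition de fonctions, \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 693--698.

\bibitem{FHM} N. Fournier, M. Hauray and S. Mischler, Propagation of chaos for the 2D viscous vortex model, \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.

\bibitem{GM} Th. Gallay and Y. Maekawa, Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity, \emph{Anal. PDE} 6 (2013), 973--991.

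\bibitem{GW} Th. Gallay and C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier-Stokes equation, \emph{Comm. Math. Phys.} 255 (2005), 97--129.

\bibitem{H} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 929--964.

\bibitem{JWY} R. Ji, J. Wu and W. Yang, Stability and optimal decay for the 3D Navier-Stokes equations with horizontal dissipation, \emph{J. Differential Equations} 290 (2021), 57--77.

\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.

\bibitem{LZZ} S. Liang, P. Zhang and R. Zhu, Deterministic and stochastic 2D Navier-Stokes equations with anisotropic viscosity, \emph{J. Differential Equations} 275 (2021), 473--508.

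\bibitem{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{WWZ} Z. Wang, J. Wu and N. Zhu, preprint on stability and decay for the 2D Navier-Stokes equations with fractional horizontal dissipation (cited from memory; no result of it is used here).

\bibitem{W} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, \emph{J. London Math. Soc.} 35 (1987), 303--313.

\bibitem{XZ} L. Xu and P. Zhang, Enhanced dissipation for the third component of 3D anisotropic Navier-Stokes equations, \emph{J. Differential Equations} 335 (2022), 464--496.

\end{thebibliography}

\end{document}
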